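\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{qe}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The eight expansions of the Landau constants\\ with optimal bounds of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
For every real $h$, the Landau constants $G_n$ have an asymptotic expansion
$$\pi G_n\sim \ln(n+h)+\gamma+4\ln 2-\sum_{l=1}^\infty\frac{c_l(h)}{(n+h)^l},\qquad n\to\infty .$$
Li, Liu, Xu and Zhao proved that for $h=3/4$ the truncation error has the sign of the first neglected term, at every order and for every $n\ge0$. They asked which other $h$ share this property, and Zhao, Long and Zhao showed that $h=1$ does. We answer the question for all real $h$: the property holds if and only if
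$$h\in\left\{\tfrac34,\ 1,\ \tfrac54,\ \tfrac32,\ 2,\ \tfrac52,\ \tfrac{15}4,\ \tfrac{31}4\right\}.$$
It holds at all sufficiently large orders if and only if $4h$ is an integer not less than $3$. We also sharpen the error bounds for $h=3/4$ on both sides.

The proofs rest on an exact formula for the remainder, derived from a Stieltjes representation and a reflection formula for the analytic continuation of $G_n$.

\medskip
\noindent{\it MSC2010:} 41A60; 41A17; 33B15; 30E20

\medskip
\noindent{\it Keywords:} Landau constants; asymptotic expansion; sign of the remainder; sharp bounds.

\section{Introduction and statement of results}

In 1913, Landau \cite{Landau} found the least upper bound of $|a_0+\cdots+a_n|$ over all power series $\sum a_jz^j$ of modulus less than $1$ in the unit disc. It is
$$G_n=\sum_{j=0}^n\frac1{16^j}\binom{2j}{j}^2,\qquad n=0,1,2,\dots .$$
He also showed that $\pi G_n\sim\ln n$. Later work has sought both inequalities valid for every $n$ and expansions valid for large $n$. This paper determines when an expansion supplies such inequalities. Throughout, $\gamma$ is Euler's constant and
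$$\kappa=\gamma+4\ln2=3.349804\ldots .$$

\subsection{Sharper bounds}

Brutman \cite{Brutman} and Falaleev \cite{Falaleev} bounded $G_n$ in terms of $\ln(n+1)$ and $\ln(n+3/4)$, respectively. Cvijovi\'c and Klinowski \cite{CK} and Alzer \cite{Alzer} used the digamma function $\psi$ instead. Correction terms in powers of $1/(n+1)$ were added, a few at a time, by Zhao \cite{Zhao}, Mortici \cite{Mortici} and Granath \cite{Granath}. Granath conjectured that such inequalities persist at every order.

\subsection{Asymptotic approximations}

Watson \cite{Watson} proved that $\pi G_n=\ln(n+1)+\kappa+O(1/n)$, and computed further terms. Nemes \cite{Nemes} obtained complete expansions in powers of $n+h$ for $0<h<3/2$. The simplest one is
\begin{equation}\label{beta}
\pi G_n\sim\ln N+\kappa+\sum_{j=1}^\infty\frac{\beta_{2j}}{N^{2j}},\qquad N=n+\tfrac34,
\end{equation}
where the $\beta_{2j}$ alternate in sign, and $\beta_2=\frac{11}{192}$, $\beta_4=-\frac{1541}{122880}$, $\beta_6=\frac{63433}{8257536}$; see \cite{LLXZ}.

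Now let $h$ be any real number, and put $z=n+h$ and $a=h-3/4$. Re-expanding \eqref{beta} gives
\begin{equation}\label{cl}
\pi G_n\sim\ln z+\kappa-\sum_{l=1}^\infty\frac{c_l}{z^l},\qquad
c_l=c_l(h)=\frac{a^l}{l}-\sum_{1\le j\le l/2}\binom{l-1}{2j-1}\beta_{2j}a^{l-2j}.
\end{equation}
In particular, we have Nemes' symmetry $c_l(h)=(-1)^lc_l(3/2-h)$, and
\begin{equation}\label{c123}
c_1=a,\qquad c_2=\tfrac12\left(a^2-\tfrac{11}{96}\right),\qquad c_3=\tfrac a3\left(a^2-\tfrac{11}{32}\right).
\end{equation}
We denote the partial sums and the remainders by
$$L_l(z)=\ln z+\kappa-\sum_{j=1}^{l-1}\frac{c_j}{z^j},\qquad R_l(z)=L_l(z)-\pi G_n,\qquad l=1,2,\dots,$$
so that $R_l(z)=c_lz^{-l}+R_{l+1}(z)$.

\subsection{A question and numerical evidence}

We call $h$ \emph{optimal at order $l$} if either $c_l=0$, or
\begin{equation}\label{sign}
c_l\,R_l(n+h)>0\quad\text{for all integers } n\ge0 \text{ with } n+h>0 .
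\end{equation}
We call $h$ \emph{optimal} if it is optimal at every order $l\ge1$. In words, the truncation error always has the sign of the first nonzero term neglected. Every partial sum is then a one-sided bound for $\pi G_n$, valid for all $n$. Two optimal values are known.

\begin{prop}[Li, Liu, Xu and Zhao {\cite[Theorem 1]{LLXZ}}]\label{p1}
The value $h=3/4$ is optimal.
\end{prop}

\begin{prop}[Zhao, Long and Zhao {\cite[Theorems 1 and 2]{ZLZ}}]\label{p2}
The value $h=1$ is optimal, and Granath's conjecture is true.
\end{prop}

The following was asked in \cite[Question 2]{LLXZ} and again in \cite[Section 6]{ZLZ}. We state it in the present terminology.

\begin{qe}\label{q1}
Which values of $h$ are optimal?
\end{qe}

The value $h=1/2$ was suggested in \cite{LLXZ} as a likely candidate. It fails, since $c_2=-5/192$ while $R_2(1/2)=0.015\ldots$. Failure can be much less visible. For $h=7/4$, the coefficients $c_1,\dots,c_6$ are
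$$1,\quad \tfrac{85}{192},\quad \tfrac7{32},\quad \tfrac{11141}{122880},\quad \tfrac{43}{2048},\quad -\tfrac{17065}{8257536},$$
and at $n=0$ we find
\begin{equation}\label{74}
R_6(7/4)=0.767827\ldots-0.767748\ldots>0>c_6 .
\end{equation}

\subsection{Statement of results}

Our main theorem settles Question \ref{q1} on the whole real line.

\begin{thm}\label{t1}
A real number $h$ is optimal if and only if
$$h\in\left\{\tfrac34,\ 1,\ \tfrac54,\ \tfrac32,\ 2,\ \tfrac52,\ \tfrac{15}4,\ \tfrac{31}4\right\}.$$
For each of these values other than $3/4$, no coefficient $c_l$ vanishes, and $c_l<0$ precisely when $l\ge l_h$ and $l\equiv 4h-6$ or $4h-5\pmod 4$, where
$$\begin{array}{c|ccccccc}
h&1&5/4&3/2&2&5/2&15/4&31/4\\ \hline
l_h&2&3&4&11&20&41&109
\end{array}$$
\end{thm}

In Nemes' range $0<h<3/2$, the answer is therefore $h=3/4$, $1$ and $5/4$. Each of the six new values gives sharp bounds of arbitrary order,
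$$L_l(n+h)<\pi G_n<L_m(n+h)\qquad\text{whenever } c_l<0<c_m,\quad n=0,1,2,\dots .$$
For instance, with $z=n+5/4$,
$$-\frac1{2z}-\frac{13}{192z^2}+\frac1{64z^3}<\pi G_n-\ln z-\kappa<-\frac1{2z}-\frac{13}{192z^2}+\frac1{64z^3}+\frac{1819}{122880z^4}.$$

If finitely many orders are disregarded, the answer becomes regular.

\begin{thm}\label{t2}
A real number $h$ is optimal at all sufficiently large orders if and only if $4h\in\{3,4,5,\dots\}$. For any other $h$, and any fixed $n\ge0$ with $n+h>0$, there are infinitely many $l$ with $c_l\ne0$ and $c_lR_l(n+h)\le0$.
\end{thm}

We also sharpen the error bounds for $h=3/4$. In Section \ref{s3} we construct a function $H$, analytic for $\Re N>0$, with $H(n+3/4)=\pi G_n$. Define $\theta_l(N)$ by
$$H(N)=\ln N+\kappa+\sum_{j=1}^{l-1}\frac{\beta_{2j}}{N^{2j}}+\theta_l(N)\frac{\beta_{2l}}{N^{2l}},\qquad l=1,2,\dots .$$
It is proved in \cite[Theorem 2]{LLXZ} that $0<\theta_l(n+3/4)<1$.

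\begin{thm}\label{t3}
For each $l\ge1$, the function $\theta_l$ is strictly increasing on $(0,\infty)$, and there
$$\frac{N^2}{N^2+|\beta_{2l+2}/\beta_{2l}|}<\theta_l(N)<\frac{N^2}{N^2+|\beta_{2l}/\beta_{2l-2}|},$$
where the right-hand side is read as $1$ if $l=1$. Moreover, $|\theta_l(N)|<1$ for $|\arg N|\le\pi/4$.
\end{thm}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s2}

We first state an exact formula for the remainder (Lemma \ref{l1}), whose proof is postponed to Section \ref{s3}. Everything else is deduced here from that formula. The proof of Theorem \ref{t1} includes finitely many numerical inequalities, collected in three tables. Each tabulated quantity is an elementary expression in closed form and can be checked with a calculator. The entries are given to within one unit in the last digit.

\subsection{The remainder}

Assume that $a=h-3/4>0$, and set
$$b=h-\tfrac32,\qquad k=4b,\qquad \omega=e^{2\pi ib},\qquad \eta=\frac{11}{192a^2},\qquad \lambda=\frac{4\ln2}{\pi}.$$
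For $x>0$, put $\rho=e^{-2\pi x}$ and
\begin{align*}
Z_0&=X_0-iY_0=H(a+ix)-\tfrac{i\pi}2,\\
Z_1&=X_1-iY_1=\kappa+\ln(a+ix)-\tfrac{i\pi}2,\\
Z&=X-iY=\frac{Z_0+\frac{i\pi}2\omega\rho}{(1-\omega\rho)^2},
\end{align*}
where the $X$'s and $Y$'s are real. Thus $X_1=\kappa+\frac12\ln(a^2+x^2)$ and $Y_1=\arctan(a/x)$. We write
$$\av{f}_p=\frac{(2\pi)^{p+1}}{p!}\int_0^\infty f(x)\,x^pe^{-2\pi x}\,dx,\qquad M_p=\frac2{\pi^2}\frac{p!}{(2\pi)^p},$$
so that $\av{\cdot}_p$ is the mean with respect to a probability measure. Finally, extend $R_l$ to real $z\ge h$ by $R_l(z)=L_l(z)-H(z-a)$, and let $r_l(z)=z^lR_l(z)$. Then
\begin{equation}\label{rec}
r_l(z)=c_l+\frac{r_{l+1}(z)}z,\qquad r_l(\infty)=c_l .
\end{equation}

\begin{lem}\label{l1}
Let $a>0$.

{\rm(i)} For $x>0$ we have $X_0\ge\kappa+\ln a$, $Y_0\ge Y_1$, and
\begin{equation}\label{Z01}
|Z_0-Z_1|\le\frac{\eta a}{|a+ix|}\le\eta\min(1,Y_1).
\end{equation}
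If $a=1/2$, then also $Y>0$.

{\rm(ii)} Let $z\in[h,\infty]$ and $p\ge0$, with $p\ge2$ if $b$ is a nonnegative integer. Then
\begin{equation}\label{main}
r_{p+1}(z)=S_p(z)-M_p\Re\left[\omega(-i)^p\av{\frac{zZ}{z+ix}}_p\right],
\end{equation}
where
$$S_p(z)=\sum_{0\le j<b}\frac{z(b-j)^p}{z-b+j}\left[\lambda_j+\frac{G_j}{\pi}\left(\frac p{b-j}+\frac1{z-b+j}\right)\right].$$
The constants $\lambda_j$ satisfy $0<\lambda_j<1$ and $\lambda_0=\lambda$.
\end{lem}

Note that $S_p\ge0$, and that $S_p=0$ for $h\le3/2$.

When $k$ is an integer, $\omega=i^k$, and it is convenient to take the orders in pairs. Put
$$A_p(z)=\av{\frac{z^2X-zxY}{z^2+x^2}}_p,\qquad B_p=\av{Y}_{p-1}.$$
If $p\equiv k\pmod2$ and $\sigma=i^{k-p}=\pm1$, then \eqref{main} gives, within its range of validity,
\begin{equation}\label{pair}
c_p=S_{p-1}(\infty)-\sigma M_{p-1}B_p,\qquad r_{p+1}(z)=S_p(z)-\sigma M_pA_p(z).
\end{equation}
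We shall repeatedly use the following consequence of \eqref{rec}.
\begin{itemize}
\item[$(*)$] If $c_p$ and all the values $r_{p+1}(z)$, $z\in[h,\infty]$, have one and the same strict sign, then $c_{p+1}$ and $r_p(z)$ have that sign too. Hence $h$ is optimal at the orders $p$ and $p+1$.
\end{itemize}

\subsection{Estimates of $A_p$ and $B_p$}

Define
$$v_p^-=\frac{p(p-1)}{4\pi^2},\qquad v_p^+=\frac{(p+1)(p+2)}{4\pi^2},\qquad
\delta_p=2^{-p}\left(12+2|\ln a|+2\eta+\frac{p+1}{2\pi a}\right),$$
$$X_p^-=\kappa+\frac12\ln\left(a^2+\frac{(p-2)^2}{4\pi^2}\right)-\eta,\qquad X_p^+=\kappa+\frac12\ln\left(a^2+v_p^+\right)+\eta,$$
and
\begin{align*}
A_p^-(z)&=\frac{X_p^--a/z}{1+v_p^+/z^2}-\delta_p,& A_p^+(z)&=\frac{X_p^+}{1+v_p^-/z^2}+\delta_p,\\
B_p^-&=(1-\eta)\arctan\frac{2\pi a}{p}-\delta_{p-1},& B_p^+&=(1+\eta)\arctan\frac{2\pi a}{p-1}+\delta_{p-1},\\
C_p&=X_p^++\frac14\arctan\frac{2\pi a}p+\delta_p .
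\end{align*}

\begin{lem}\label{l2}
For each fixed $a>0$ we have $\av{Z}_p=\ln p+O(1)$ as $p\to\infty$. If $a\ge1/4$ and $z\in[h,\infty]$, then
$$A_p^-(z)\le A_p(z)\le A_p^+(z)\quad(p\ge3),\qquad B_p^-\le B_p\le B_p^+\quad(p\ge4).$$
If $a\ge1$ and $p\ge3$, then $\av{|Z|}_p\le C_p$. When $\omega=-i$, each $\delta_p$ may be replaced by $\delta_p/2$.
\end{lem}

\begin{proof}
We first compare $Z$ with $Z_0$. By \eqref{Z01}, $|Z_0|\le\kappa+|\ln a|+\frac x{2a}+\frac\pi2+\eta$. Hence
$$|Z-Z_0|\le\left(2|Z_0|+\frac\pi2\right)\frac{\rho}{(1-\rho)^2}\le\left(12+2|\ln a|+2\eta+\frac xa\right)\sum_{j\ge1}j\rho^j .$$
We have $\av{\rho^j}_p=(j+1)^{-p-1}$ and $\av{x\rho^j}_p\le\frac{p+1}{2\pi}(j+1)^{-p-1}$. Also, for $p\ge3$,
$$\sum_{j\ge1}j(j+1)^{-p-1}\le2^{3-p}\bigl(\zeta(3)-\zeta(4)\bigr)<2^{-p}.$$
Therefore
\begin{equation}\label{ZZ0}
\av{|Z-Z_0|}_p\le\delta_p,\qquad p\ge3 .
\end{equation}
If $\omega=-i$, then $|1-\omega\rho|\ge1$ and $|(1-\omega\rho)^{-2}-1|\le2\rho$. So $\rho/(1-\rho)^2$ may be replaced by $\rho$, whose mean is $2^{-p-1}$.

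Next we use the moments
$$\av{x}_p=\frac{p+1}{2\pi},\qquad \av{x^{-1}}_p=\frac{2\pi}p,\qquad \av{x^2}_p=v_p^+,\qquad \av{x^{-2}}_p=\frac1{v_p^-}.$$
The function $X_1$ is concave in $x^2$, and is increasing and convex in $\ln x$. Moreover, $\av{\ln x}_p\ge\ln\frac p{2\pi}$ by Jensen's inequality. Thus
\begin{equation}\label{X1}
X_1\!\left(\frac p{2\pi}\right)\le\av{X_1}_p\le X_p^+-\eta,\qquad p\ge1 .
\end{equation}
With \eqref{Z01} and \eqref{ZZ0}, this proves the first assertion. The function $Y_1$ is convex in $x$ and concave in $1/x$, so
\begin{equation}\label{Y1}
\arctan\frac{2\pi a}p\le\av{Y_1}_{p-1}\le\arctan\frac{2\pi a}{p-1}.
\end{equation}
Since $|Y_0-Y_1|\le\eta Y_1$ and $\eta<1$, the bounds for $B_p$ follow. For $a\ge1$ we have $X_1>\pi$ and $Y_1<\pi/2$, whence $|Z_1|\le X_1+Y_1^2/(2X_1)\le X_1+Y_1/4$. This gives $\av{|Z|}_p\le C_p$.

To estimate $A_p(z)=\Re\av{zZ/(z+ix)}_p$, let $W=z^2/(z^2+x^2)$. Since $z>a$, \eqref{Z01} gives $|z(Z_0-Z_1)/(z+ix)|\le\eta W$. Also $0<xY_1<a$. Hence
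$$\av{W(X_1-a/z-\eta)}_p-\delta_p\le A_p(z)\le\av{W(X_1+\eta)}_p+\delta_p .$$
The function $W$ is convex in $x^2$ and concave in $x^{-2}$, so
$$\frac1{1+v_p^+/z^2}\le\av{W}_p\le\frac1{1+v_p^-/z^2}.$$
Now $X_1$ and $x^2W$ increase with $x$, while $W$ does not. Chebyshev's inequality for monotone functions therefore yields
$$\av{X_1}_{p-2}\le\frac{\av{x^2WX_1}_{p-2}}{\av{x^2W}_{p-2}}=\frac{\av{WX_1}_p}{\av{W}_p}\le\av{X_1}_p .$$
The bounds for $A_p$ follow from \eqref{X1}, because $X_p^-\ge\kappa+\ln a-\eta>1>a/z$ for $a\ge1/4$.
\end{proof}

For $a\ge1/4$, the explicit formulas also show that
\begin{equation}\label{mono}
A_p^-(z)\text{ increases with }z,\qquad p^2A_p^-(h)\text{ and }pB_p^-\text{ increase with }p\ge5 .
\end{equation}
Indeed, $X_p^-$ and $p\arctan(2\pi a/p)$ increase with $p$, whereas $v_p^+/p^2$, $p^2\delta_p$ and $p\delta_{p-1}$ decrease. The two sequences in \eqref{mono} are eventually positive.

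\subsection{Proof of Theorem \ref{t2}}

The case $h=3/4$ is Proposition \ref{p1}. Suppose that $4h\in\{4,5,\dots\}$. By \eqref{mono}, the quantities $B_p$ and $\inf_{z\ge h}A_p(z)$ exceed a positive multiple of $p^{-2}$ for large $p$. On the other hand, $S_p(z)$ grows at most exponentially in $p$, uniformly in $z\ge h$, while $M_p$ grows factorially. So both expressions in \eqref{pair} have the sign $-\sigma$ for large $p$, and $(*)$ applies.

For every other $h$, we claim that along some sequence $l\to\infty$,
\begin{equation}\label{bad}
c_lc_{l+2}<0\quad\text{and}\quad c_{l+1}/c_l\to-\infty .
\end{equation}
Suppose first that $4h\notin\mathbb Z$. If $a>0$, then \eqref{main} and Lemma \ref{l2} give
$$c_{p+1}=-M_p\ln p\,\left[\cos(2\pi b-p\pi/2)+o(1)\right],$$
and the cosine is bounded away from zero. Thus $c_lc_{l+2}<0$ for large $l$, and $|c_{l+1}/c_l|\to\infty$. By the symmetry of the coefficients, the same holds for $a<0$. The ratios $c_{l+1}/c_l$ eventually alternate in sign, and \eqref{bad} follows.

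Suppose next that $4a$ is a negative integer. We apply \eqref{pair} to the reflected value $3/2-h\ge1$. Since $B_p$ is bounded and eventually positive, its coefficients satisfy $c_pc_{p+2}<0$ and $c_{p+1}/c_p\to+\infty$ along one parity class of $p$. Reflection changes the sign of the ratio, which proves \eqref{bad}.

Now fix $z=n+h>0$. If $c_lR_l(z)>0$, $c_{l+2}R_{l+2}(z)>0$ and $c_lc_{l+2}<0$, then
$$0<\frac{z^l}{c_l}\bigl(R_l(z)-R_{l+2}(z)\bigr)=1+\frac{c_{l+1}}{zc_l}.$$
This is false for all large $l$ in \eqref{bad}. \qed

\medskip
By Theorem \ref{t2} and Proposition \ref{p1}, it remains to prove Theorem \ref{t1} for the integers $k=4h-6\ge-2$.

\subsection{The values $h=1$, $5/4$ and $3/2$}

Here $S_p=0$. By \eqref{pair} and $(*)$, it suffices to show that $A_p(z)$ and $B_p$ are positive, and to treat the first orders separately where necessary. The common sign at the orders $p$ and $p+1$ is then $-i^{k-p}$, as stated in Theorem \ref{t1}.

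\medskip\noindent{\bf The case $h=1$.} We have $a=1/4$ and $\omega=-1$, so that
$$(1+\rho)^2X=X_0>1.9,\qquad (1+\rho)^2Y=Y_0+\tfrac\pi2\rho>0 .$$
By Lemma \ref{l1}(i), $x(Y_0+\frac\pi2\rho)\le(1+\eta)a+\frac1{4e}<1$. Hence $zX>xY>0$ for all $x>0$ and $z\ge1$. Thus $A_p(z)>0$ for $p\ge0$, and $B_p>0$ for $p\ge1$. This covers all orders, and is a short new proof of Proposition \ref{p2}.

\medskip\noindent{\bf The case $h=3/2$.} We have $a=3/4$ and $\omega=1$, so that
$$(1-\rho)^2X=X_0>3,\qquad (1-\rho)^2Y=Y_0-\tfrac\pi2\rho .$$
Since $Y_1\ge a/|a+ix|$, we have $Y_1'/Y_1\ge-1/a$. Therefore $Y_0\ge Y_1\ge\frac\pi2e^{-x/a}>\frac\pi2\rho$. Also $xY_0\le(1+\eta)a<1$. Again $zX>xY>0$. This settles the orders $l\ge4$, and shows that $r_3>0$ on $[h,\infty]$. As $c_1,c_2>0$ by \eqref{c123}, the orders $1$ and $2$ follow from \eqref{rec}.

\medskip\noindent{\bf The case $h=5/4$.} We have $a=1/2$ and $\omega=-i$. Lemma \ref{l1}(i) gives $B_p>0$ for all $p\ge1$. Since $A_5^-(h)>0.9$, \eqref{mono} gives $A_p(z)>0$ for $p\ge5$. The last assertion of Lemma \ref{l2} gives $A_3(z)>1.56-0.95>0$. This settles the orders $l\ge3$.

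As $c_1,c_2>0$, it only remains to show that $R_2(n+h)>0$. By Proposition \ref{p1}, $\pi G_n<\ln N+\kappa+\beta_2/N^2$ with $N=z-1/2$. Putting $\tau=1/(2z)$, we obtain
$$R_2(z)>-\ln(1-\tau)-\tau-\frac{11\tau^2}{48(1-\tau)^2}.$$
For $n=0$, the right-hand side is $0.110\ldots-0.101\ldots>0$. For $n\ge1$ we have $\tau\le2/9$, and it exceeds $\tau^2(0.5-0.38)>0$.

\subsection{Sign criteria for $h\ge2$}

The value $h=7/4$, that is $k=1$, is excluded by \eqref{74}. From now on $k\ge2$, so that $b=k/4$, $a=(k+3)/4$ and $h=(k+6)/4$. Put
$$t_p=\frac{M_p}{b^p}=\frac2{\pi^2}\,\frac{p!}{(\pi k/2)^p},\qquad y=\frac{t_p}{t_{p-1}}=\frac{2p}{\pi k},\qquad \mu=1+10^{-5},$$
$$\Lambda_p(z)=\frac z{z-b}\left(\lambda+\frac p{\pi b}+\frac1{\pi(z-b)}\right).$$
The term $j=0$ of $S_p(z)$ is $b^p\Lambda_p(z)$. Terms with $j\ge1$ occur only if $b>1$. Since $G_j\le j+1$ and $\lambda_j<2\lambda$, the $j$th term is at most $(j+1)e^{-j(p-1)/b}$ times $b^p\Lambda_p(z)$. If $b>1$ and $p\ge4k-1$, then $(p-1)/b\ge14$. Hence
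$$\Lambda_p(z)\le b^{-p}S_p(z)\quad\text{for all }p,\qquad b^{-p}S_p(z)\le\mu\Lambda_p(z)\quad\text{for }p\ge4k-1 .$$

Call $p$ \emph{critical} if $p\equiv k\pmod4$ and $p\ge4k$. For critical $p$ we have $\sigma=1$, and \eqref{pair} and Lemma \ref{l2} give the following implications, provided the denominators are positive:
\begin{align}
t_p>T_1(z)&:=\mu\Lambda_p(z)/A_p^-(z)&&\Longrightarrow\quad r_{p+1}(z)<0,\label{T1}\\
t_p<T_2&:=\Lambda_p(h)/A_p^+(h)&&\Longrightarrow\quad r_{p+1}(h)>0,\label{T2}\\
t_p>T_3&:=\mu y\Lambda_{p-1}(\infty)/B_p^-&&\Longrightarrow\quad c_p<0,\label{T3}\\
t_p<T_4&:=y\Lambda_{p-1}(\infty)/B_p^+&&\Longrightarrow\quad c_p>0,\label{T4}\\
t_p>T_5(z)&:=\frac{\mu\Lambda_{p-1}(z)}{B_p^-/y+bA_p^-(z)/z}&&\Longrightarrow\quad r_p(z)<0.\label{T5}
\end{align}
For the last one we have also used \eqref{rec} and the identity $S_{p-1}(z)=S_{p-1}(\infty)+S_p(z)/z$. Since $T_1(z)$ decreases with $z$, the inequality $t_p>T_1(h)$ implies that $r_{p+1}<0$ on all of $[h,\infty]$.

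\subsection{The values $h=2$, $5/2$, $15/4$ and $31/4$}

These correspond to $k=2$, $4$, $9$ and $25$. For each of them, Table \ref{tab1} specifies a critical index $P$ and a smaller index $p_0$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c||c|c|c|}
\hline
$k$&$P$&$T_1(h)$&$T_3$&$t_P$&$p_0$&$t_{p_0}C_{p_0}$&$\Lambda_{p_0}(\infty)$\\ \hline
2&14&9.6&83.2&1937&8&3.71&5.98\\
4&20&9.3&44.7&53.6&16&3.38&5.98\\
9&41&16.4&44.3&46.4&37&4.11&6.12\\
25&109&39.4&46.2&51.7&105&5.86&6.23\\ \hline
\end{tabular}
\caption{The four optimal cases with $k\ge2$. Here $T_1(h)$ and $T_3$ are evaluated at $p=P$.}\label{tab1}
\end{table}

\noindent{\bf The orders $l\ge P-2$.} In each case $A_{P-2}^-(h)>0.8$ and $B_{P-2}^->0.3$. By \eqref{mono}, $A_p^-(z)$ and $B_p^-$ are positive for all $p\ge P-2$ and $z\ge h$. For such $p$ with $p\equiv k+2\pmod4$, we have $\sigma=-1$, so $c_p$ and $r_{p+1}(z)$ are positive by \eqref{pair}.

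At $p=P$, the table shows that $t_p>\max(T_1(h),T_3)$. By \eqref{mono}, both $T_1(h)/p^4$ and $T_3/p^4$ decrease for $p\ge P$. On the other hand $t_p/p^4$ increases, because $t_{p+1}/t_p>2>(1+1/p)^4$. So the inequality persists for every critical $p\ge P$. For these $p$, both $c_p$ and $r_{p+1}(z)$ are negative by \eqref{T1} and \eqref{T3}. Now $(*)$ settles all orders $l\ge P-2$.

\medskip\noindent{\bf The orders $l<P-2$.} By \eqref{main}, $c_{p+1}>0$ whenever
\begin{equation}\label{conv}
t_p\av{|Z|}_p=\frac4\pi\int_0^\infty\left(\frac xb\right)^p|Z|e^{-2\pi x}dx<\Lambda_p(\infty).
\end{equation}
This holds at $p=3$, where $t_3<0.04$ and $C_3<8$. It holds at $p=p_0$ by Table \ref{tab1}. The left-hand side is convex in $p$ and the right-hand side is affine, so \eqref{conv} holds for $3\le p\le p_0$. Together with \eqref{c123}, this gives $c_l>0$ for $1\le l\le p_0+1$.

For $k=4,9,25$ we have $p_0+1=P-3$, and we know that $r_{P-2}>0$. So \eqref{rec} gives $r_l>0$ for all $l\le P-3$.

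For $k=2$, the orders $10$ and $11$ must be checked first. At $p=10$ we have $T_1(h)<5.7<7.8<t_{10}$, so $r_{11}<0$ on $[h,\infty]$. For the order $10$, take $p=9$ in \eqref{main}, so that $\omega(-i)^p=i$. Since $|z/(z+ix)-\frac12|=\frac12$, we have $\Re[izZ/(z+ix)]\le\frac12(Y+|Z|)$. Hence
$$b^{-9}r_{10}(z)\ge\Lambda_9(\infty)-\tfrac12t_9\left(B_{10}^++C_9\right)>6.6-6.3>0,\qquad z\in[h,\infty].$$
The orders $l\le9$ now follow from \eqref{rec}.

Thus all four values are optimal, with the signs stated in Theorem \ref{t1}.

\subsection{The remaining values}

By \eqref{T1}, \eqref{T2}, \eqref{T4} and \eqref{T5}, the value $h$ is not optimal if some critical $p$ satisfies one of the conditions
\begin{align}
T_1(\infty)&<t_p<T_2,\label{FA}\\
T_5(h+k)&<t_p<T_4.\label{FB}
\end{align}
Indeed, \eqref{FA} gives $c_{p+1}<0<r_{p+1}(h)$, so \eqref{sign} fails at $n=0$. Likewise, \eqref{FB} gives $r_p(h+k)<0<c_p$, so \eqref{sign} fails at $n=k$.

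Tables \ref{tab2} and \ref{tab3} exhibit such a $p$ for every $k$ with $3\le k\le47$ and $k\ne4,9,25$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|ccccc||ccccc||ccccc|}
\hline
$k$&$p$&$T_1(\infty)$&$t_p$&$T_2$&$k$&$p$&$T_1(\infty)$&$t_p$&$T_2$&$k$&$p$&$T_1(\infty)$&$t_p$&$T_2$\\ \hline
5&21&1.35&1.65&5.95& 22&94&1.03&5.25&27.4& 36&152&0.95&1.14&42.9\\
6&26&1.33&3.81&7.55& 23&99&1.03&11.2&29.1& 37&157&0.95&2.39&44.6\\
7&31&1.30&8.79&9.23& 24&104&1.03&24.0&30.8& 38&162&0.95&5.01&46.2\\
10&42&1.17&1.65&11.9& 26&110&1.00&1.94&31.5& 39&167&0.95&10.6&47.9\\
11&47&1.17&3.60&13.6& 27&115&1.00&4.09&33.2& 40&172&0.95&22.3&49.6\\
12&52&1.16&7.90&15.3& 28&120&1.00&8.69&34.9& 41&177&0.95&47.3&51.2\\
15&63&1.09&1.43&17.9& 29&125&1.00&18.5&36.6& 42&178&0.93&1.79&50.1\\
16&68&1.09&3.05&19.7& 31&131&0.97&1.49&37.3& 43&183&0.93&3.76&51.8\\
17&73&1.08&6.57&21.4& 32&136&0.97&3.14&38.9& 44&188&0.93&7.90&53.4\\
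18&78&1.08&14.2&23.2& 33&141&0.97&6.63&40.6& 45&193&0.93&16.6&55.1\\
20&84&1.04&1.17&23.9& 34&146&0.97&14.0&42.3& 46&198&0.93&35.2&56.7\\
21&89&1.04&2.47&25.6& 35&151&0.97&29.8&44.0& 47&199&0.91&1.34&55.6\\ \hline
\end{tabular}
\caption{Values of $k$ excluded by \eqref{FA}.}\label{tab2}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccc|}
\hline
$k$&3&8&13&14&19&30\\ \hline
$p$&15&36&57&62&83&130\\
$T_5(h+k)$&12.9&9.5&8.5&8.5&8.0&7.4\\
$t_p$&21.1&20.2&17.4&38.5&30.8&39.5\\
$T_4$&35.7&40.0&42.0&43.8&44.4&45.9\\ \hline
\end{tabular}
\caption{Values of $k$ excluded by \eqref{FB}.}\label{tab3}
\end{table}

Finally, let $k\ge48$. We show that the interval in \eqref{FA} is then too wide for the sequence $t_p$ to jump over it. Every critical $p$ satisfies $p\ge192$ and $\delta_p\le p2^{-p}$. Consecutive critical indices differ in $y$ by $8/(\pi k)<0.0531$. By Stirling's formula,
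$$\tfrac12\sqrt p\,(y/e)^p<t_p<\sqrt p\,(y/e)^p .$$
For critical $p$ with $y\le2.8$, we have $5<\Lambda_p(\infty)=\lambda+2y<7$ and $6.7<A_p^-(\infty)<\kappa+\ln p$. Therefore
$$\frac5{\kappa+\ln p}<T_1(\infty)<1.1 .$$
At the first critical index, $y<2.6$, and so $t_p<\sqrt p\,e^{-0.044p}<T_1(\infty)$. At the first critical index with $y\ge e$, we have $y<2.8$ and $t_p>6>T_1(\infty)$.

Let $p$ be the least critical index with $t_p>T_1(\infty)$. It follows that $y<2.8$ and that $p-4$ is critical. By minimality,
$$t_p<y^4t_{p-4}\le\frac{\mu y^4\Lambda_p(\infty)}{A_{p-4}^-(\infty)} .$$
On the other hand, $\Lambda_p(h)>\frac23h\Lambda_p(\infty)$ and $v_p^-/h^2<8$. Also $h\ge13.5$ and $v_p^-/h=y^2(1-1/p)b^2/h>10.6y^2$. Hence
$$T_2>\frac23\left(h+\frac{v_p^-}h\right)\frac{\Lambda_p(\infty)}{X_p^++9\delta_p}>\frac{(9+7y^2)\Lambda_p(\infty)}{X_p^++9\delta_p}.$$
Moreover,
$$X_p^++9\delta_p-A_{p-4}^-(\infty)\le\ln\frac{p+2}{p-6}+2\eta+9\delta_p+\delta_{p-4}<0.05,$$
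so that $X_p^++9\delta_p<1.008\,A_{p-4}^-(\infty)$. Combining these estimates gives
$$\frac{t_p}{T_2}<\frac{1.01\,y^4}{9+7y^2}<1,$$
since $y<2.8$. Thus \eqref{FA} holds, and the proof of Theorem \ref{t1} is complete. \qed

\section{Proof of Lemma \ref{l1} and Theorem \ref{t3}}\label{s3}

In Section \ref{s31} we construct $H$ as the logarithmic potential of a positive density. This yields Theorem \ref{t3} and the inequalities of Lemma \ref{l1}(i). In Section \ref{s32} we continue $H$ to the whole plane and prove a reflection formula. In Section \ref{s33} we insert that formula into a Cauchy integral and obtain \eqref{main}. Representing a remainder by a Cauchy integral over the imaginary axis is a standard device for the gamma function; see, e.g., \cite{NemesGamma}.

We use the following form of Cauchy's theorem. If $f$ is analytic in $\Re s\ge0$ and $f(s)=O(1/|s|)$ at infinity there, then for $\Re s>0$,
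\begin{equation}\label{cauchy}
\frac1{2\pi}\int_{-\infty}^\infty\frac{f(-ix)}{s+ix}\,dx=f(s),\qquad \int_{-\infty}^\infty\frac{f(ix)}{s+ix}\,dx=0 .
\end{equation}
A logarithmic singularity of $f$ at the origin does not affect these formulas.

\subsection{Stieltjes representation}\label{s31}

Let $q(s)=\Gamma(s+\frac14)^2/\Gamma(s+\frac34)^2$. The reflection formula for $\Gamma$ gives
\begin{equation}\label{dens}
\psi'(\tfrac12+ix)+\psi'(\tfrac12-ix)=\frac{\pi^2}{\cosh^2\pi x},\qquad q(ix)+q(-ix)=\frac{|\Gamma(\frac14+ix)|^4}{\pi^2}.
\end{equation}
Denote the right-hand sides by $2\pi w_1(x)$ and $2\pi w_2(x)$. Adding the two formulas in \eqref{cauchy}, we get
$$\psi'(s+\tfrac12)=\int_{-\infty}^\infty\frac{w_1(x)\,dx}{s+ix},\qquad q(s)=\int_{-\infty}^\infty\frac{w_2(x)\,dx}{s+ix},\qquad\Re s>0 .$$
Both formulas are classical. The second belongs to the theory of Brouncker's continued fraction; see Khrushchev \cite{Khrushchev}. Letting $s\to+\infty$ shows that $w_1$ and $w_2$ are probability densities. They are even, positive and exponentially decaying, and so is their convolution $w=w_1*w_2$. Integrating the first formula gives $\psi(s+\frac12)=\int\ln(s+ix)w_1(x)\,dx$.

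We now define, for $\Re s>0$,
\begin{equation}\label{Hdef}
H(s)=\kappa+\int_{-\infty}^\infty\ln(s+i\xi)\,w(\xi)\,d\xi=\kappa+\int_{-\infty}^\infty\psi(s+\tfrac12+i\xi)\,w_2(\xi)\,d\xi .
\end{equation}
The recurrence for $\psi$ gives
\begin{equation}\label{diff}
H(s+1)-H(s)=q(s+\tfrac12).
\end{equation}
Since $q(n+\frac14)=\pi(G_n-G_{n-1})$ for $n\ge1$, the difference $H(n+\frac34)-\pi G_n$ does not depend on $n$. By Watson's formula it tends to zero. Hence $H(n+\frac34)=\pi G_n$.

Put $\Omega(\xi)=2\int_\xi^\infty w>0$. Using the evenness of $w$ and integrating by parts, we obtain
\begin{equation}\label{stieltjes}
H(s)=\kappa+\ln s+\int_0^\infty\frac{\xi\,\Omega(\xi)}{s^2+\xi^2}\,d\xi,\qquad\Re s>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
Expand $1/(s^2+\xi^2)$ in \eqref{stieltjes} as a finite geometric series with remainder, and compare with \eqref{beta}. This gives
$$(-1)^{l+1}\beta_{2l}=\int_0^\infty\xi^{2l-1}\Omega(\xi)\,d\xi,\qquad
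\theta_l(N)=\frac1{|\beta_{2l}|}\int_0^\infty\frac{\xi^{2l-1}\Omega(\xi)}{1+\xi^2/N^2}\,d\xi .$$
So $\theta_l(N)$ is the mean of $(1+\xi^2/N^2)^{-1}$ with respect to a positive probability density. For $N>0$ this function increases with $N$, is strictly convex in $\xi^2$, and is strictly concave in $\xi^{-2}$. The mean of $\xi^2$ is $|\beta_{2l+2}/\beta_{2l}|$, and for $l\ge2$ the mean of $\xi^{-2}$ is $|\beta_{2l-2}/\beta_{2l}|$. Jensen's inequality gives the stated bounds. Lastly, $|1+\xi^2/N^2|>1$ when $|\arg N|\le\pi/4$, so $|\theta_l(N)|<1$ there.
\end{proof}

For $\Re s>0$ and real $\xi$, both numbers $|s\pm i\xi|$ are at least $\Re s$, and one of them is at least $|s|$. Thus \eqref{stieltjes} gives
\begin{equation}\label{Hbound}
|H(s)-\kappa-\ln s|\le\frac{\beta_2}{|s|\Re s}.
\end{equation}
With $s=a+ix$, $x>0$, this is \eqref{Z01}, because $a/|s|=\sin Y_1$. From \eqref{Hdef} we get $\Re H(s)\ge\kappa+\ln a$. Since $\Im s^2>0$, we also get
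$$\Im H(s)=\frac12\int_{-\infty}^\infty\arg(s^2+\xi^2)\,w(\xi)\,d\xi\le\arg s .$$
These are the inequalities $X_0\ge\kappa+\ln a$ and $Y_0\ge Y_1$.

\subsection{Analytic continuation}\label{s32}

Equation \eqref{diff} continues $H$ to a meromorphic function, whose poles lie among the points $-\frac34-j$, $j=0,1,\dots$. By \eqref{diff} and \eqref{Hbound},
\begin{equation}\label{Hasy}
H(s)=\kappa+\ln s+O(1/|s|)
\end{equation}
as $s\to\infty$ in any fixed right half-plane. Also $H(-\frac14)=H(\frac34)-q(\frac14)=0$.

The extension of $G_n$ to non-integer $n$ goes back to Ramanujan and Watson; see \cite{Watson,CS}. We claim no priority for the next identity, and include a proof for completeness.

\begin{lem}\label{l3}
With $\phi=\pi(s+\frac14)$, we have
\begin{equation}\label{refl}
H(s)\cot\phi+H(-s)\tan\phi=\pi .
\end{equation}
\end{lem}

\begin{proof}
Let $F(s)$ denote the left-hand side. The reflection formula for $\Gamma$ gives $q(-s-\frac12)=q(s+\frac12)\cot^2\phi$. Hence, by \eqref{diff},
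$$F(s+1)-F(s)=q(s+\tfrac12)\cot\phi-q(-s-\tfrac12)\tan\phi=0 .$$
In the strip $|\Re s|\le\frac12$, the only possible poles of $F$ are $s=\pm\frac14$. They are removable because $H(-\frac14)=0$. So $F$ is entire and periodic. As $\Im s\to\pm\infty$ in the strip, $\cot\phi\to\mp i$ and $\tan\phi\to\pm i$ exponentially fast, while $H(s)-H(-s)\to\pm i\pi$ by \eqref{Hasy}. Thus $F(s)\to\pi$, and Liouville's theorem completes the proof.
\end{proof}

We can now locate the principal parts of $H$. Put $s=j+\frac34-\zeta$ in \eqref{refl}, so that $\cot\phi=-\cot\pi\zeta$. As $\zeta\to0$,
\begin{equation}\label{pp}
-H(\zeta-j-\tfrac34)=\frac{G_j}{\pi\zeta^2}+\frac{\lambda_j}{\zeta}+O(1),\qquad\lambda_j:=1-\frac{H'(j+\frac34)}{\pi^2}.
\end{equation}
By \eqref{Hdef}, $0<H'(N)<1/N$ for $N>0$, so $0<\lambda_j<1$. Letting $s\to-\frac14$ in \eqref{refl} gives $H'(-\frac14)=\pi^2$. Then \eqref{diff} gives $H'(\frac34)=\pi^2+q'(\frac14)=\pi^2-4\pi\ln2$, and hence $\lambda_0=\lambda$.

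Next let $s=a+ix$ with $x>0$, and put
$$K(x)=H(s)-H(-s)-i\pi .$$
Here $e^{2i\phi}=\omega\rho$, so that
$$\frac1{\sin^2\phi}=\frac{-4\omega\rho}{(1-\omega\rho)^2},\qquad\cot\phi+i=\frac{-2i\omega\rho}{1-\omega\rho}.$$
By \eqref{refl},
\begin{equation}\label{K}
K(x)=\frac{H(s)}{\sin^2\phi}-\pi(\cot\phi+i)=-4\omega\rho Z .
\end{equation}
If $a=1/2$, then $\omega=-i$ and $\Re K=4\rho Y$. In this case \eqref{diff} and \eqref{dens} give $2\Re K=q(ix)+q(-ix)>0$. So $Y>0$, and Lemma \ref{l1}(i) is proved.

\subsection{The remainder formula}\label{s33}

Assume first that $b$ is not a nonnegative integer. Then the function
$$R_1(\zeta)=\kappa+\ln\zeta-H(\zeta-a)$$
has no pole on the imaginary axis. By \eqref{pp}, the sum of its principal parts in the right half-plane is
$$\Pi(\zeta)=\sum_{0\le j<b}\left[\frac{G_j}{\pi(\zeta-b+j)^2}+\frac{\lambda_j}{\zeta-b+j}\right].$$
Let $g(\zeta)=\kappa+\ln\zeta-H(\zeta+a)$. In view of \eqref{Hasy}, we may apply the first formula of \eqref{cauchy} to $R_1-\Pi$, and the second to $\Pi(-\zeta)$ and to $g$. For $z\ge h$, the result is
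$$R_1(z)-\Pi(z)=\frac1{2\pi}\int_{-\infty}^\infty\frac{R_1(-ix)-g(ix)}{z+ix}\,dx .$$
For $x>0$ the numerator equals $K(x)$, and at $-x$ it takes the conjugate value. So \eqref{K} gives
\begin{equation}\label{R1}
R_1(z)=\Pi(z)-\frac4\pi\Re\int_0^\infty\frac{\omega Z}{z+ix}\,e^{-2\pi x}\,dx .
\end{equation}
We insert into \eqref{R1} the identity
$$\frac1{z-\zeta}=\sum_{m=0}^{p-1}\frac{\zeta^m}{z^{m+1}}+\frac{\zeta^p}{z^p(z-\zeta)}.$$
In the integral we use it with $\zeta=-ix$. In $\Pi$ we use it, together with its $\zeta$-derivative, with $\zeta=b-j$. The finite sums produce the first $p$ terms of an asymptotic expansion of $R_1$, which by uniqueness are $c_1z^{-1},\dots,c_pz^{-p}$. What remains is $R_{p+1}(z)$. Multiplying it by $z^{p+1}$ gives \eqref{main}, and the case $z=\infty$ follows by passing to the limit.

Finally, let $b$ approach a nonnegative integer, with $z>a$ fixed and $p\ge2$. The left-hand side of \eqref{main} is continuous in $a$. So is $S_p(z)$, since a term with $b-j\to0$ tends to zero. So is the integral, by dominated convergence, because $|1-\omega\rho|\ge1-\rho$ and $x^p/(1-\rho)^2$ is bounded near $x=0$. Thus \eqref{main} holds in this case too. This completes the proof of Lemma \ref{l1}. \qed

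\section{Discussion}

Formula \eqref{main} explains the irregular list in Theorem \ref{t1}. For $h>3/2$, the poles of $H$ contribute the positive term $S_p$, which dominates at low orders. The oscillating integral takes over near $p=2\pi e\,b$. Optimality requires the changeover to be abrupt, so that no critical index falls where a coefficient and its remainder disagree in sign. For small $b$ this happens occasionally. For large $b$ the region of disagreement is wider than the gap between critical indices, and it cannot happen.

The value $h=3/4$ keeps one distinction. For each of the other seven values, there are consecutive coefficients $c_l$ and $c_{l+1}$ of the same sign, and then $|R_l(z)|>|c_l|z^{-l}$. So $h=3/4$ is the only real value for which the error is always both of the same sign as, and smaller than, the first neglected term.

The constants $\rho_j=|\beta_{2j}|/(2j-1)!$ were estimated in \cite{LLXZ} through a hypergeometric generating function. By Section \ref{s31}, that generating function is $\int e^{x\xi}w(\xi)\,d\xi$. It is the positivity of $w$ that allows us to dispense with the estimates of $\rho_j/\rho_{j+1}$ used there.

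Lastly, Diamond and Straub \cite{DS} found, order by order, intervals of shifts for which the truncated expansions of $\psi$ and $\ln\Gamma$ are one-sided bounds. Their results suggest a finer form of Question \ref{q1}, which we have not addressed.

\begin{qe}
For a given $l$, what is the set of $h$ that are optimal at order $l$?
\end{qe}

\end{document}
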